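\documentclass[twocolumn,showpacs,amsmath,amssymb,aps,pre]{revtex4}
\begin{document}
\title{A natural time criterion for the occurrence time of a strong earthquake with optimal order of chance probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The occurrence time of a strong earthquake has been estimated from the moment at which the natural time variance $\kappa_1$ of the preceding seismicity descends to about $0.070$. Here we determine, for arbitrary magnitudes taken in random order, how often this happens by chance within the last $w$ of $N$ events. For the published coincidence conditions the worst case is of exact order $w/\sqrt{N(w+\sqrt N)}$, i.e., $N^{-3/4}$ for one event and $(w/N)^{1/2}$ for long windows. A single energy distribution is responsible for the excess over $w/N$. One additional condition, a slight asymmetry under time reversal, removes it and lowers the chance probability to order $w/N$ for every catalogue. No criterion of this type has a smaller order. The coincidence reported two days before the earthquake of April 3, 2006 in western Greece displays such an asymmetry. The results are analytical, and no new forecast is reported.
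\end{abstract}
\pacs{05.40.-a, 91.30.Dk, 05.45.Tp, 02.50.-r}
\maketitle

A magnitude 5.3 earthquake (EQ) occurred in western Greece on April 3, 2006. Varotsos {\it et al.}\cite{source} analyzed in natural time the 82 small EQs that separated it from a Seismic Electric Signals activity of February 13. At the 80th event, about two days before the strong EQ, they found a coincidence with the behavior expected at criticality. The procedure was later extended to ensembles of subareas\cite{sar08} and applied to further cases\cite{var19}.

The weight of such an observation depends on how easily a coincidence falls so close to the end of a catalogue by chance. The mean of the order parameter in shuffled catalogues is known\cite{pre74}, and significance has been estimated empirically for a different precursor, the minima of its fluctuations\cite{chr22}. We know of no bound on the chance probability of the coincidence itself. Below we find its exact worst-case order, and we modify the criterion so that this order becomes the smallest possible.

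For $n$ events with energies $Q_k>0$, call $Q_k/\sum_iQ_i$ the {\em share} of the $k$th event. The {\em profile} $\mu_n$ is the distribution that places this share at the natural time $\chi=k/n$. Its mean is $m=\langle\chi\rangle$, its variance is $\kappa_1$, its spectrum is $\Pi(\omega)=|\langle e^{i\omega\chi}\rangle|^2$ and its entropy is $S=\langle\chi\ln\chi\rangle-m\ln m$. The entropy of the reversed sequence is $S_-$. The uniform distribution $u$ on $[0,1]$ has variance $1/12$ and entropy $S_u\approx0.0966$. We take $\langle D\rangle$ to be the average of $|\Pi-\Pi_{\rm cr}|$ over $0\le\omega\le\pi$, where\cite{nat01}
\begin{equation}
\Pi_{\rm cr}(\omega)=\frac{18-6\cos\omega}{5\omega^2}-\frac{12\sin\omega}{5\omega^3}
\label{crit}
\end{equation}
corresponds to $\kappa_1=0.070$.

Four conditions are imposed in Refs.\cite{source,sar08}. First, $\langle D\rangle<10^{-2}$. Second, $\kappa_1$ arrives from above. Third, $S,S_-<S_u$. Fourth, the result is stable under reasonable changes of the area and the magnitude threshold. We work with one area and one threshold, and return to the fourth condition at the end.

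To single out an event, we read the arrival as a passage through a level $c$, with $0<c<1/12$. This may be $0.070$ or the upper edge of a tolerance band. Fix an integer $\ell\ge1$ and a set $\mathcal C$ of profiles, which represents the side conditions. An {\em alarm} occurs at event $n$ if $\mu_n\in\mathcal C$ and
\begin{equation}
\kappa_1(\mu_{n-\ell})>\dots>\kappa_1(\mu_{n-1})>c\ge\kappa_1(\mu_n).
\label{alarm}
\end{equation}
Let $\rho$ be the distance between two distributions given by the area between their distribution functions. We say that $\mathcal C$ {\em accepts} a distribution $\nu$ if, for some $r>0$, it contains all profiles with sufficiently many events within distance $r$ of $\nu$. It {\em rejects} $\nu$ if, for some $r>0$, it contains none of them.

Now put $N$ given energies in uniformly random order. Let $F(N,w)$ be the supremum, over all lists of energies, of the probability of at least one alarm among the last $w$ events. This also bounds the probability for independent magnitudes with any common law. It thus covers models such as ETAS\cite{ogata}, in which events cluster in time but magnitudes are independent of the past (see Ref.\cite{luen} on the choice of null hypotheses). It remains a bound if we condition on event $N+1$ being the first strong EQ, because the first $N$ magnitudes stay exchangeable.

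The behavior of $F$ is decided by the distribution
\begin{equation}
\nu_c=12c\,u+(1-12c)\,\delta_{1/2},
\label{nu}
\end{equation}
whose variance is $c$. For $c=0.070$ it describes a uniform background together with one event, in the middle of the sequence, that carries 16\% of the energy.

Our main result is the following. It holds for all sufficiently large $N$ and all $1\le w\le N/2$. The symbols $\lesssim$ and $\gtrsim$ hide positive constants that depend only on $c$, $\ell$ and $\mathcal C$.

(I) {\em For every $\mathcal C$,}
\begin{equation}
F(N,w)\lesssim\frac{w}{\sqrt{N(w+\sqrt N)}}.
\label{old}
\end{equation}
{\em If $\mathcal C$ accepts $\nu_c$, the reverse inequality holds as well.}

(II) {\em If $\mathcal C$ rejects $\nu_c$, then}
\begin{equation}
F(N,w)\lesssim w/N.
\label{new}
\end{equation}

(III) {\em If $\mathcal C$ accepts any distribution of variance $c$, then $F(N,w)\gtrsim w/N$.}

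Before the proofs, we check that the published side conditions accept $\nu_c$. The quantities involved are continuous in $\rho$, so strict inequalities at $\nu_c$ suffice. Its entropies are $S=S_-=12cS_u<S_u$.

As for the spectrum, Eq.(\ref{crit}) is the cosine transform of the density $\frac65(1-x)(2-x)$ on $[0,1]$. The spectrum of $\nu_c$ is the cosine transform of the law of $|\chi-\chi'|$, with $\chi,\chi'$ drawn independently from $\nu_c$. With $b=12c$, the $k$th moments ($k\ge1$) of these two laws are
\begin{gather*}
\frac{6(k+5)}{5(k+1)(k+2)(k+3)},\\
\frac{2b^2}{(k+1)(k+2)}+\frac{2b(1-b)}{2^k(k+1)}.
\end{gather*}
For $c=0.070$, Taylor's formula for the cosine gives
\[
\Pi_{\rm cr}-\Pi\simeq10^{-5}\left(4.286\,\omega^4-0.0542\,\omega^6-0.0001\,\omega^8\right),
\]
with a remainder of modulus at most $3\times10^{-9}\omega^{10}$. The difference is therefore positive on $(0,\pi]$, and
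\begin{equation}
7.3\times10^{-4}<\langle D\rangle<7.9\times10^{-4}.
\label{Dstar}
\end{equation}
For general $c$ the spectrum is $(1-12cg)^2$, where $g=1-(2/\omega)\sin(\omega/2)\le\omega^2/24$. Raising $c$ up to $0.073$ changes it by at most $0.036g(2-1.716g)$, whose average is below $0.0078$. Hence $\langle D\rangle<10^{-2}$ for $0.070\le c\le0.073$, and Eq.(\ref{old}) is the exact order for the published side conditions.

The improved criterion keeps these conditions and adds
\begin{equation}
|\langle\chi\rangle-1/2|>\eta,
\label{asym}
\end{equation}
with a fixed $\eta>0$. In words, the mean natural time must change under time reversal. This rejects $\nu_c$, so (II) applies. For small $\eta$, (III) applies too: move the atom of $\nu_c$ slightly off center and readjust its share to keep the variance. The order is then exactly $w/N$.

Two other choices also give Eq.(\ref{new}). One is $|S-S_-|>\eta$, which uses the entropy under time reversal studied in Ref.\cite{pre71}. The other, for $c=0.070$, is to lower the tolerance on $\langle D\rangle$ to $7\times10^{-4}$; see Eq.(\ref{Dstar}).

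We turn to the proofs. They belong to the theory of anticoncentration for random permutations, where the closest results\cite{soze,do,berger} concern sums that are linear in the permuted weights. Here $\kappa_1$ is quadratic in them, and the direction of the passage matters. We borrow Erd\H{o}s's use of Sperner's theorem\cite{erdos} and the cycle lemma\cite{dm}. Throughout, the number of events may be assumed large.

We need some elementary facts. A change of profile alters $m$ by at most $\rho$ and $\kappa_1$ by at most $2\rho$. Deleting $s$ of $n$ events, of total share $Y$, shifts each remaining natural time by at most $s/n$. It therefore moves the profile by
\begin{equation}
\rho\le Y+s/n.
\label{del}
\end{equation}
If no share exceeds $p$, the profile $\mu$ of a random order obeys
\begin{equation}
\Pr[\rho(\mu,u)\ge t]\le2p/t^2.
\label{conc}
\end{equation}
Indeed, the sum of the first $k$ shares has mean $k/n$ and variance at most $p$, so the mean of $\rho^2$ is at most $p+n^{-2}\le2p$.

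If event $n+1$ has share $Y$ in $\mu_{n+1}$, then
\begin{align*}
\kappa_1(\mu_{n+1})={}&(1-Y)\frac{n^2\kappa_1(\mu_n)}{(n+1)^2}\\
&+Y(1-Y)\left[1-\frac{n\,m(\mu_n)}{n+1}\right]^2 .
\end{align*}
When $\rho(\mu_n,\nu_c)$, $Y$ and $1/n$ are all $O(t)$, the increment is therefore
\begin{equation}
\Delta\kappa_1=Y\left[\tfrac14-c+O(t)\right]-\frac{2c+O(t)}{n}.
\label{step}
\end{equation}

Next, exchange the members of several disjoint pairs of events. In pair $i$, let the shares differ by $d_i$ and let the heavier event move from $x_i'$ to $x_i$. If $m$ and $m'$ are the means before and after, subtraction of the two variances gives
\begin{equation}
\kappa_1'-\kappa_1=\sum_id_i(x_i-x_i')(x_i+x_i'-m-m').
\label{swap}
\end{equation}

Finally, mark one or two of $n$ randomly ordered events, with shares $p_i$. Let $\sigma$ be the profile left after deleting them. The marked natural times are independent of $\sigma$. Subtract from each an independent uniform variable on $[0,1/n]$, call the result $x_i$, and put $y_i=x_i-m(\sigma)$. Given $\sigma$, the $y_i$ have joint density at most 2.

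The full profile $\mu$ is within $2/n$ of $(1-\sum p_i)\sigma+\sum p_i\delta_{x_i}$. Hence
\begin{align}
\kappa_1(\mu)={}&\Big(1-\sum p_i\Big)\kappa_1(\sigma)+\sum p_iy_i^2\nonumber\\
&-\Big(\sum p_iy_i\Big)^2+O(1/n).
\label{ins}
\end{align}
For one mark the quadratic form is $p_1(1-p_1)y_1^2$. For two marks its determinant is $p_1p_2(1-p_1-p_2)$. Let $J$ be an interval of length $|J|\ge1/(2n)$. Measuring the admissible set of $y_1$, we find for one mark and any $a>0$
\begin{gather}
\Pr[\kappa_1(\mu)\in J\mid\sigma]\lesssim\sqrt{\frac{|J|}{p_1(1-p_1)}},\label{one}\\
\Pr[\kappa_1(\mu)\in J,\ |y_1|\ge a\mid\sigma]\lesssim\frac{|J|}{a\,p_1(1-p_1)}.\label{off}
\end{gather}
For two marks the admissible set lies in an elliptic annulus, whose area gives
\begin{equation}
\Pr[\kappa_1(\mu)\in J\mid\sigma]\lesssim\frac{|J|}{\sqrt{p_1p_2(1-p_1-p_2)}}.
\label{two}
\end{equation}

The first step is to remove the dependence on the shares. Let $p_1\ge p_2$ now be the two largest shares, with ties broken by fixed labels. Let $\sigma_1$ be the profile without the largest event and $\sigma_2$ the profile without both. Put $J_0=[c/2,c/2+1/24]$, which has $c$ in its interior, and $r_0=(1/12-c)/16$.

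Fix a small constant $t\le r_0$. We call the order {\em central} if $\rho(\sigma_1,u)<t$ and $|y_1|<t$, where only the largest event is marked. We claim that, for $J\subset J_0$ with $|J|\ge1/(2n)$,
\begin{gather}
\Pr[\kappa_1(\mu)\in J]\lesssim|J|^{1/2},\label{A1}\\
\Pr[\kappa_1(\mu)\in J,\ \text{not central}]\lesssim|J|.\label{A2}
\end{gather}
Constants hidden by $\lesssim$ may depend on $t$, but those in $O(t)$ do not.

Since $\kappa_1\le1-p_1$, a value in $J_0$ requires $1-p_1\ge c/2$. It also requires $\rho(\mu,u)\ge4r_0$. By Eq.(\ref{del}), this implies
\begin{equation}
p_1\ge r_0\quad\text{or}\quad\rho(\sigma_1,u)\ge r_0.
\label{alt}
\end{equation}
If $p_1\ge r_0$, Eq.(\ref{one}) gives Eq.(\ref{A1}). Otherwise the second alternative must occur, which has probability $\lesssim p_1$ by Eq.(\ref{conc}). Multiplying by Eq.(\ref{one}) again gives Eq.(\ref{A1}).

For Eq.(\ref{A2}), consider first the orders with $\rho(\sigma_1,u)<t$ and $|y_1|\ge t$. Here $p_1\ge r_0$ by Eq.(\ref{alt}), and Eq.(\ref{off}) applies. For the orders with $\rho(\sigma_1,u)\ge t$ there are two cases.

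(a) Suppose $1-p_1-p_2<c/8$. Then $(1-p_1)\kappa_1(\sigma_1)<c/8$, so Eq.(\ref{ins}) with one mark forces $p_1(1-p_1)y_1^2\ge c/4$. Thus $|y_1|\ge\sqrt c$ and $p_1(1-p_1)\ge c/4$, and Eq.(\ref{off}) applies.

(b) Suppose $1-p_1-p_2\ge c/8$. Given $\sigma_2$, Eq.(\ref{two}) bounds the probability by a constant times $|J|/p_2$. This suffices if $p_2\ge ct/8$. For smaller $p_2$, the second largest event has share below $t/4$ in $\sigma_1$, so $\rho(\sigma_2,u)\ge t/2$. By Eq.(\ref{conc}) this has probability $\lesssim p_2$, which cancels the factor $1/p_2$. Equation (\ref{A2}) is proved.

The second step is the proof of (II). Consider an alarm at event $n+1$, whose share is $Y$. By Eqs.(\ref{alarm}) and (\ref{del}),
\begin{equation}
c<\kappa_1(\mu_n)\le c+2Y+2/n.
\label{near}
\end{equation}
Condition on the set of the first $n+1$ events. The mean of $Y$ is $1/(n+1)$, so $Y>t/4$ has probability $\lesssim1/n$. If we also condition on the last event, the other $n$ remain in random order. For $Y\le t/4$, Eq.(\ref{A2}) bounds the probability of a noncentral order obeying Eq.(\ref{near}) by a constant times $Y+1/n$. The mean of this bound is $\lesssim1/n$.

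Thus, apart from probability $\lesssim1/n$, an alarm requires $Y\le t/4$ and a central order of the first $n$ events. In that situation Eqs.(\ref{ins}) and (\ref{near}) give
\begin{equation}
p_1=1-12c+O(t),\qquad\rho(\mu_n,\nu_c)=O(t),
\label{central}
\end{equation}
and hence $\rho(\mu_{n+1},\nu_c)=O(t)$. If $\mathcal C$ rejects $\nu_c$, a small enough $t$ makes this impossible. Each event then has alarm probability $\lesssim1/n$, and summation over the window proves (II).

The third step shows that, for every $\mathcal C$, an alarm at event $n+1$ has probability $\lesssim n^{-3/4}$. We keep the set of the first $n+1$ events fixed. Only the situation of Eq.(\ref{central}) remains, and in it the last event is not the largest.

Call the $n$ events other than the largest the {\em background}, and take their mean energy as the unit. Their total share is $12c+O(t)$, so a last event of energy $q$ has $nY=q[12c+O(t)]$. By Eq.(\ref{step}), a descent requires
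\[
q\le\frac{2}{3-12c}+O(t)\le1-\gamma,\qquad\gamma=\frac{1-12c}{6},
\]
for small $t$. Call a background event {\em weak} if its energy is at most $1-\gamma$, and let $L$ be the number of weak events. The last event is weak with probability $L/(n+1)$. Condition on any such choice of it. We shall prove that every interval $I$ of length $1/n$ satisfies
\begin{equation}
\Pr[\kappa_1(\sigma_1)\in I,\ \rho(\sigma_1,u)<t]\lesssim L^{-1/2}.
\label{key}
\end{equation}

We may assume $L\ge2$. An atom of share $p$ keeps a profile at distance at least $p^2/8$ from $u$. For small $t$ we may therefore also assume that all shares in $\sigma_1$ are below $1/100$. The total energy in $\sigma_1$ lies between $n-1$ and $n$. If one of its events has energy at least $\gamma L/100$, we mark that event, and Eq.(\ref{one}) gives Eq.(\ref{key}).

Otherwise, let $n_j$ count the background energies in $(2^j,2^{j+1}]$, for $j\ge0$. Since the deviations from the mean sum to zero, $\sum_jn_j2^{j+1}\ge\gamma L$. The classes with $n_j\le2$ contribute at most $0.08\gamma L$ to this sum, because nonempty classes have $2^j<\gamma L/100$. The classes with $n_j<\gamma L4^{-j}/8$ contribute at most $\gamma L/2$. Some class therefore has
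\[
n_j\ge3,\qquad n_j\ge\gamma L4^{-j}/8.
\]

Delete two fixed events of this class from $\sigma_1$, leaving a profile $\tau$. By Eq.(\ref{two}),
\begin{equation}
\Pr[\kappa_1(\sigma_1)\in I\mid\tau]\lesssim2^{-j}.
\label{fine}
\end{equation}
By Eq.(\ref{del}), the event in Eq.(\ref{key}) also requires
\begin{equation}
\kappa_1(\tau)\in I',\qquad|m(\tau)-1/2|\le0.05,
\label{coarse}
\end{equation}
where $I'$ is a fixed interval of length $O(2^j/n)$.

Among the events of $\tau$, fix $s=\min(n_j-2,L-1)\gtrsim L4^{-j}$ disjoint pairs, each made of an event of the chosen class and a weak event. Within a pair the shares differ by at least $\gamma2^j/n$. Call a pair {\em good} if one member lies in $[0.6,0.8]$ and the other in $[0.9,1]$. Each pair is good with probability at least $0.03$, and the covariances between pairs are $O(1/n)$. The number $G$ of good pairs thus has mean at least $0.03s$ and variance $O(s)$. By Chebyshev's inequality, the mean of $(G+1)^{-1/2}$ is $O(s^{-1/2})$.

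Now condition on everything except the internal order of the good pairs. The set $U$ of good pairs whose heavier member comes later is uniform among $2^G$ subsets. Suppose that $U\subsetneq V$ and that both orders have their mean within $0.05$ of $1/2$. By Eq.(\ref{swap}), their variances differ by at least
\[
(\gamma2^j/n)\times0.1\times(1.5-1.1)=0.04\gamma2^j/n.
\]
Cut $I'$ into a bounded number of intervals shorter than this. Among the subsets that satisfy Eq.(\ref{coarse}) with variance in one such interval, none contains another. Sperner's theorem states that such a family has at most $\binom{G}{\lfloor G/2\rfloor}\le2^G(G+1)^{-1/2}$ members. Hence Eq.(\ref{coarse}) has probability $\lesssim s^{-1/2}\lesssim2^jL^{-1/2}$. Multiplication by Eq.(\ref{fine}) proves Eq.(\ref{key}).

We now put the largest event back. As the last event is weak, $Y\le1/n$, and Eq.(\ref{near}) confines $\kappa_1(\mu_n)$ to $[c,c+4/n]$. By Eq.(\ref{central}), $p_1(1-p_1)\gtrsim1$. For each value of $y_1$, Eq.(\ref{ins}) then confines $\kappa_1(\sigma_1)$ to an interval of length $O(1/n)$. We integrate Eq.(\ref{key}) over $|y_1|<a$, using the bounded conditional density of $y_1$, and apply Eq.(\ref{off}) for $|y_1|\ge a$. The conditional probability is at most a constant times
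\[
aL^{-1/2}+\frac1{na}=2n^{-1/2}L^{-1/4}\quad\text{for }a=L^{1/4}n^{-1/2}.
\]
Multiplying by $L/(n+1)$ and using $L\le n$ gives the bound $n^{-3/4}$. Therefore $F\lesssim wN^{-3/4}$.

For long windows there is a better bound. Let $Y$ now be the total share of the last $w$ events; its mean is $w/N$. By Eq.(\ref{del}), an alarm in the window implies
\[
|\kappa_1(\mu_{N-w})-c|\le2(Y+w/N).
\]
Given the last $w$ events, this has probability $\lesssim(Y+w/N)^{1/2}$. That follows from Eq.(\ref{A1}) if the interval lies in $J_0$, and is trivial otherwise. Averaging gives $F\lesssim(w/N)^{1/2}$. The smaller of our two bounds has the order stated in Eq.(\ref{old}).

The fourth step is the lower bound in (I). Since $F$ increases with $w$, we may assume that $w/N$ is below a small constant. Put $h=w/N+N^{-1/2}$.

Take $N-1$ background energies of mean 1, none exceeding $K$, of which a fraction at least $\theta$ do not exceed $1/2$. Any such list with fixed $K$ and $\theta>0$ will do, e.g., equal numbers of energies $1/2$ and $3/2$, plus a single 1 if parity requires it. Add one large event of share $1-12c+a_1h$, where the constant $a_1$ is chosen below.

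We order the background at random and insert the large event at an independent uniform position $j$. Only $j\le3N/4$ will be used. The energy $q_k$ of event $k\ge N-w-\ell$ is then that of the $(k-1)$th background event. Set
\[
\beta=(1-12c)/2,\qquad\xi(q)=(3-12c)q-2-\beta.
\]
For each $n$ in the window, we make three demands on the order of the background:

(i) $q_{n-\ell+1},\dots,q_n\le1/2$.

(ii) $\xi(q_{n+1})+\dots+\xi(q_k)>0$ whenever $n<k\le N$.

(iii) The profile $\sigma$ of the first $n-2$ background events has $\rho(\sigma,u)\le a_2N^{-1/2}$.

Demand (i) has probability at least $(\theta/2)^\ell$. For (ii) we use the cycle lemma: if numbers not exceeding $x$ have sum $T>0$, then at least $T/x$ of their cyclic rotations have all partial sums positive. (Continue the sequence periodically. The minimum of the partial sums from index $k$ onwards grows by $T$ per period. It grows by at most $x$ per step, and only where such a rotation starts.)

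Given the events in (i), the other values of $\xi$ are in random order, have mean at least $\beta$, and do not exceed $3K$. So (ii) has conditional probability at least $\beta/(3K)$. By Eq.(\ref{conc}), (iii) fails with probability at most $4K/a_2^2$. For a large constant $a_2$, the three demands thus hold together with probability $\gtrsim1$.

Fix such a background. Let $f(j)$ denote $\kappa_1(\mu_{n-1})$, and let $y=j/(n-1)-m(\sigma)$. The share of the background in $\mu_{n-1}$ is $b=12c-a_1h+O(h)$. Equation (\ref{ins}) gives
\[
f(j)=c-a_1h/12+b(1-b)y^2+O(h),
\]
with error constants independent of $a_1$. Choose $a_1$ large, and then require $h$ to be small. As $y$ rises from about 0 to a suitable multiple of $\sqrt h$, $f$ passes from below $c$ to above $c+1/N$. In this range, Eq.(\ref{swap}) gives $|f(j+1)-f(j)|\lesssim\sqrt h/N$. Consequently $\gtrsim h^{-1/2}$ of these positions satisfy
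\begin{equation}
c<f(j)\le c+c/(4N).
\label{hit}
\end{equation}
Let $E_n$ be the event that (i)--(iii) hold and $j$ is one of these positions. Then $\Pr[E_n]\gtrsim1/(N\sqrt h)$.

On $E_n$, all profiles $\mu_k$ with $N-w-\ell\le k\le N$ are within $O(\sqrt h)$ of $\nu_c$, and so belong to $\mathcal C$. By Eq.(\ref{step}), the increments between them are
\begin{equation}
\kappa_1(\mu_k)-\kappa_1(\mu_{k-1})=\frac cN\left[\xi(q_k)+\beta+O(\sqrt h)\right].
\label{walk}
\end{equation}
This is below $-c/(4N)$ when $q_k\le1/2$. Hence (i) and Eq.(\ref{hit}) produce an alarm at $n$. Afterwards, (ii) and Eq.(\ref{walk}) give
\[
\kappa_1(\mu_k)\ge c-O(1/N)+c\beta(k-n)/(2N).
\]
No alarm can therefore occur more than a bounded number of events later, so only boundedly many of the $E_n$ can occur together. It follows that
\[
F\gtrsim\sum_n\Pr[E_n]\gtrsim\frac{w}{N\sqrt h}=\frac{w}{\sqrt{N(w+\sqrt N)}},
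\]
which completes the proof of (I).

The last step is the proof of (III), again with $w/N$ small. Let $\mathcal C$ accept $\nu$, of variance $c$, with radius $r$. A small admixture of $\delta_{m(\nu)}$ lowers the variance, and a small admixture of $u$ raises it. Approximate both mixtures by $R\ge9/c$ equal atoms at distinct interior points, and interpolate linearly between the ordered positions. This yields points $0<z_1<\dots<z_R<1$ whose equal-weight distribution has variance exactly $c$ and lies within $r/2$ of $\nu$.

Take $R$ unit energies and, for the moment, set the other energies to zero. Let $\Sigma$ be the standard deviation of the positions $j_1,\dots,j_R$ of the unit events. After the last of them, $\kappa_1(\mu_n)=\Sigma^2/n^2$, which is strictly decreasing.

Near $j_i=Nz_i$, $\Sigma$ increases strictly with $j_R$, by at most $R^{-1/2}\le\sqrt c/3$ per step. Let $j_R/N$ run through a small fixed interval around $z_R$. If the other $j_i/N$ lie in sufficiently small fixed intervals around the $z_i$, then $\Sigma/N$ sweeps across a fixed neighborhood of $\sqrt c$. At least $w$ values of $j_R$ therefore give
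\[
\sqrt c\,(N-w)<\Sigma<\sqrt c\,N.
\]
For these orders $\kappa_1(\mu_{N-w})>c>\kappa_1(\mu_N)$, and the profiles in the window are within $r$ of $\nu$. All these strict inequalities survive when the zero energies are made positive and small enough. We have found $\gtrsim wN^{R-1}$ placements with an alarm, each of probability at least $N^{-R}$. This proves (III).

We now return to the fourth condition. Additional requirements can only remove alarms, so our upper bounds remain valid under it. They also remain valid if the subarea test of Ref.\cite{sar08} is required in addition, although we have not analyzed that test on its own. A prescribed family of nested areas and thresholds may help for a particular catalogue. It cannot improve the worst case, since all events may lie in the smallest area and above the highest threshold.

Disjoint areas do give a guaranteed gain. Shuffle the magnitudes while keeping the times and the epicenters, and condition on which magnitudes fall in each area. The orders within the areas are then independent and uniform. Suppose area $i$ has $N_i$ events, of which $w_i\le N_i/2$ lie in the final time window. With the improved criterion, the probability that each of a fixed number of areas gives an alarm in that window is $\lesssim\prod_iw_i/N_i$.

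The asymmetry in the 2006 case can be checked by hand from Table \ref{tab}. With $Q_k=10^{1.5(M_k-3)}$, the first 80 events give
\begin{gather*}
\textstyle\sum Q_k=168.216,\qquad\sum kQ_k=7241.8,\\
\textstyle\sum k^2Q_k=390224.
\end{gather*}
Since $Q_{80}=1$, we obtain $\kappa_1(\mu_{79})=0.0739$, $\kappa_1(\mu_{80})=0.0729$ and $m(\mu_{80})=0.538$. The reported coincidence is thus a passage through $c=0.073$, and it satisfies Eq.(\ref{asym}) for every $\eta\le0.03$.

This check is retrospective; in a forecast, $c$ and $\eta$ must be fixed beforehand. We have not evaluated the constants in (I)--(III), so we assign no numerical significance to this case ($N=82$, $w=3$). The bounds concern chance alarms only. Whether strong EQs follow alarms more often than chance allows remains a question for observation.

To summarize, three conclusions have been reached. First, the published coincidence has a worst-case chance probability of exact order $w/\sqrt{N(w+\sqrt N)}$. Second, rejecting the single distribution of Eq.(\ref{nu}) lowers this to order $w/N$ for arbitrary magnitudes, a gain of order $N^{1/4}$ for short windows and $(N/w)^{1/2}$ for long ones. Third, no side conditions that accept a distribution of variance $c$ can lower the order further.

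\begin{table}[h]
\caption{The first 80 events of the catalogue in Ref.\cite{source} (area A, $M\ge2.8$), grouped by magnitude. Here $k$ is the serial number of an event.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{crrrr}
$M$ & $Q$ & Number & $\sum k$ & $\sum k^2$\\
\hline
2.8 & 0.50119 & 5 & 169 & 8319\\
2.9 & 0.70795 & 7 & 265 & 13465\\
3.0 & 1.00000 & 17 & 747 & 46087\\
3.1 & 1.41254 & 18 & 690 & 38022\\
3.2 & 1.99526 & 12 & 510 & 25766\\
3.3 & 2.81838 & 10 & 313 & 11681\\
3.4 & 3.98107 & 5 & 255 & 13975\\
3.5 & 5.62341 & 2 & 84 & 3920\\
3.6 & 7.94328 & 3 & 141 & 8289\\
3.7 & 11.22018 & 1 & 66 & 4356
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
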